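\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[On a question of Ros\l{}anowski and Shelah]{A short answer to a question of Ros\l{}anowski and Shelah}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Ros\l{}anowski and Shelah, Po\'or proved that every non-discrete locally compact group contains a subgroup which is null but not meager. We give a short elementary proof of this theorem. One construction, carried out in the group itself, covers all cases, and no structure theory is used. We also give a direct proof of Po\'or's companion result that, consistently, all meager subgroups of locally compact groups are null.
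\end{abstract}

\maketitle

\section{Introduction}

A subset of a locally compact group may be small in the sense of Haar measure and large in the sense of Baire category, or the other way round. For subgroups the two possibilities behave differently. Null non-meager subgroups exist in $ZFC$ in the Cantor group, by Talagrand \cite{Tal}, and in $\mathbb{R}$, by Ros\l{}anowski and Shelah \cite{RS}; see also Kostana \cite{Kos}. On the other hand, it is consistent that neither group has a meager non-null subgroup \cite{Bur,RS}. Ros\l{}anowski and Shelah raised the general problem, which we restate as follows.

\medskip
\noindent\textbf{Problem 5.1 of \cite{RS}.}
\begin{enumerate}
\item Is there a null non-meager subgroup in each non-discrete locally compact group?
\item Is it consistent that all meager subgroups of all locally compact groups are null?
\end{enumerate}
\medskip

Po\'or \cite{Poor} showed that both answers are positive. His solution of (1) applies the Gleason--Yamabe theorem to obtain a Lie or profinite quotient of an open subgroup. It gives a separate construction for each kind of quotient, and uses inverse limits to show that non-meagerness survives the pull-back. A shorter argument for Abelian Polish groups, based on Pontryagin duality, is in \cite{PoorAb}. We know of no other proof of the general case.

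In Section \ref{sec:null} we prove the positive answer to (1), Theorem \ref{thm:main}, from the definition of Haar measure, compactness, and the existence of a non-principal ultrafilter. The subgroup is generated by the ultrafilter limit of a sequence of small open sets. The ultrafilter, the Borel--Cantelli estimate and the alternation between even and odd intervals come from \cite{RS}. The device of controlling products of length $n$ at stage $n$, by shrinking a neighborhood of a finite set, comes from \cite{Poor}. In those papers non-meagerness is proved by coding points as sequences of digits or cells, and this is why special groups are needed. Our observation is that no coding is necessary: the open sets only need to have a somewhere dense lower limit (Lemma \ref{lem:ultra}). This can be arranged in any non-discrete locally compact group, metrizable or not.

In Section \ref{sec:meager}, which is independent of Section \ref{sec:null}, we treat (2). As in \cite{Poor}, we follow Burke \cite{Bur} in combining a theorem of Friedman with the Steinhaus theorem. The passage to Polish quotients is replaced by a single Borel map into $2^\omega$. We include a proof of the form of Friedman's theorem that we need.

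\section{Preliminaries and notation}

All groups and spaces are Hausdorff. The identity of a group is $e$, and $\mu$ is a left Haar measure. As in \cite{Poor}, this means a left-invariant Borel measure which is finite on compact sets, positive on nonempty open sets, and inner regular with respect to compact sets. A set is \emph{null} if it lies in a Borel set of measure zero. Regularity is not used in Section \ref{sec:null}, so the results there hold equally for the outer regular version of Haar measure.

For a subset $A$ of a group and $n\geq 1$ put
\[ A^{\pm n}=(A\cup A^{-1})^n=\{a_1^{\pm1}\cdots a_n^{\pm1}:\ a_1,\dots,a_n\in A\}. \]
This set is open if $A$ is open, and it increases with $n$ if $e\in A$.

We fix a non-principal ultrafilter $\U$ on $\omega$. For a sequence of sets $A_n$ we write
\[ \liminf A_n=\bigcup_m\bigcap_{n\geq m}A_n,\qquad \limsup A_n=\bigcap_m\bigcup_{n\geq m}A_n, \]
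\[ \lim\nolimits_\U A_n=\bigl\{x:\ \{n: x\in A_n\}\in\U\bigr\}. \]

\section{Null, but non-meager subgroups}\label{sec:null}

We need two lemmas, one for measure and one for category.

\begin{lemma}\label{lem:small}
Let $G$ be a non-discrete locally compact group, $F\subseteq G$ a finite set, $n\geq1$ and $\varepsilon>0$. Then $\mu\bigl((FU)^{\pm n}\bigr)<\varepsilon$ for all sufficiently small open neighborhoods $U$ of $e$.
\end{lemma}

\begin{proof}
A nonempty open set of finite measure is infinite, so for each $k$ it contains $k$ disjoint left translates of some open neighborhood of $e$. Thus $e$ has open neighborhoods of arbitrarily small measure. Hence the finite set $F^{\pm n}$ lies in an open set $O$ with $\mu(O)<\varepsilon$. The finitely many maps
\[ (u_1,\dots,u_n)\mapsto (f_1u_1)^{\pm1}\cdots(f_nu_n)^{\pm1}\qquad (f_1,\dots,f_n\in F) \]
are continuous and send $(e,\dots,e)$ into $O$. So $(FU)^{\pm n}\subseteq O$ if $U$ is small enough.
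\end{proof}

The next proof builds two nested sequences of open sets in turn, as in the familiar strategy-stealing argument for the Banach--Mazur game.

\begin{lemma}\label{lem:ultra}
Let $X$ be a nonempty locally compact space, and let $A_n\subseteq X$ be open sets such that $\liminf A_n$ is dense. Then $\lim_\U A_n$ is non-meager.
\end{lemma}

\begin{proof}
Given dense open sets $D_0\supseteq D_1\supseteq\cdots$, we must find a point of $\lim_\U A_n$ in $\bigcap_jD_j$. Call $m$ \emph{good} for a set $W$ if $W$ meets $\bigcap_{n\geq m}A_n$. By assumption, all large $m$ are good for any given nonempty open set.

We choose nonempty open sets $W_j$ and integers $n_0<n_1<\cdots$, with $n_j$ good for $W_j$, such that $\overline{W_{j+2}}$ is compact and
\begin{equation}\label{eq:nested}
\overline{W_{j+2}}\ \subseteq\ D_j\cap W_j\cap\bigcap_{n_j\leq n<n_{j+1}}A_n\qquad(j\in\omega).
\end{equation}
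Begin with $W_0=W_1=X$ and any $n_0<n_1$ good for $X$. Once $W_j$, $n_j$ and $n_{j+1}$ are known, the right side of \eqref{eq:nested} is open. It is nonempty, because $n_j$ is good for $W_j$ and $D_j$ is dense. So we can choose $W_{j+2}$, and then an $n_{j+2}>n_{j+1}$ which is good for it.

As $\U$ is a non-principal ultrafilter, there is $i\in\{0,1\}$ such that
\[ I=\bigcup_{j\equiv i\ (\mathrm{mod}\ 2)}[n_j,n_{j+1})\in\U. \]
The nonempty compact sets $\overline{W_{j+2}}$ with $j\equiv i \pmod 2$ decrease, so they have a common point $x$. By \eqref{eq:nested}, $x\in A_n$ for all $n\in I$, so $x\in\lim_\U A_n$. Also $x\in D_j$ for infinitely many $j$, and hence for all $j$.
\end{proof}

\begin{theorem}[Po\'or]\label{thm:main}
Every non-discrete locally compact group $G$ has a subgroup which is null and non-meager.
\end{theorem}

\begin{proof}
Let $F_0=\{e\}$, and let $U_0$ be an open neighborhood of $e$ with compact closure. Suppose that a finite set $F_n$ and an open neighborhood $U_n$ of $e$ are given. By compactness of $\overline{U_0}$ there is a finite set $F_{n+1}\supseteq F_n$ with
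\begin{equation}\label{eq:cover}
U_0\subseteq F_{n+1}U_n.
\end{equation}
By Lemma \ref{lem:small} there is then an open neighborhood $U_{n+1}$ of $e$ with
\begin{equation}\label{eq:small}
\overline{U_{n+1}}\subseteq U_n\quad\text{and}\quad \mu\bigl((F_{n+1}U_{n+1})^{\pm(n+1)}\bigr)<2^{-(n+1)}.
\end{equation}
Put $A_n=F_nU_n$, and let $S$ be the subgroup generated by $L=\lim_\U A_n$.

\smallskip
\emph{$S$ is null.} Let $s=x_1^{\pm1}\cdots x_k^{\pm1}$ with $x_1,\dots,x_k\in L$. The set of those $n\geq k$ for which $x_1,\dots,x_k\in A_n$ belongs to $\U$, so it is infinite. For each such $n$ we have $s\in A_n^{\pm k}\subseteq A_n^{\pm n}$. Thus $S\subseteq\limsup A_n^{\pm n}$, and this $G_\delta$ set is null by \eqref{eq:small} and the Borel--Cantelli lemma.

\smallskip
\emph{$S$ is non-meager.} We claim that $\liminf A_n$ is dense in $U_0$. Let $x\in U_0$. By \eqref{eq:cover}, for every $n$ we can write $x=f_nu_n$ with $f_n\in F_{n+1}$ and $u_n\in U_n$. The sequence $(u_n)$ has a cluster point $u$ in the compact set $\overline{U_0}$, and $u\in\overline{U_{m+1}}\subseteq U_m$ for every $m$. Therefore $f_nu\in F_mU_m=A_m$ for all $m>n$, and so $f_nu\in\liminf_m A_m$. But the sequence $f_nu=xu_n^{-1}u$ has $xu^{-1}u=x$ as a cluster point. This proves the claim.

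Now Lemma \ref{lem:ultra}, applied to $X=U_0$ and the sets $A_n\cap U_0$, shows that $L\cap U_0$ is non-meager in $U_0$. Since $U_0$ is open and $L\subseteq S$, the subgroup $S$ is non-meager in $G$.
\end{proof}

\begin{remark}
The point $u$ is what takes care of non-metrizable groups. It lies in the compact set $\bigcap_nU_n$, which plays the part of the kernel in the Kakutani--Kodaira theorem \cite[(8.7)]{HR}. We never pass to a quotient, so this set does not have to be normal, or even a subgroup.
\end{remark}

\section{Meager but non-null subgroups}\label{sec:meager}

Consider the following rectangle property.

\begin{quote}
(R)\quad Let $\nu$ be a finite Borel measure on $2^\omega$, and let $W_n\subseteq2^\omega\times2^\omega$ $(n\in\omega)$ be open sets. Suppose that each $W_n$ meets $P\times Q$ whenever $P$ and $Q$ are closed sets of positive measure. Then $\bigcap_nW_n$ meets $Y\times Y$ for every set $Y\subseteq 2^\omega$ which is not $\nu$-null.
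\end{quote}

The next theorem is Friedman's rectangle theorem, in a form allowing arbitrary measures; see \cite{Bur,Paw} and the related result in \cite{BGJS}. The proof is a standard argument with two mutually generic names, and we claim no novelty for it.

\begin{theorem}[Friedman]\label{thm:friedman}
Property \textup{(R)} holds after adding $\omega_2$ Cohen reals to any model $V$ of $ZFC$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the countable family of clopen subsets of $2^\omega$. For $I\subseteq\omega_2$ let $\PP_I$ be the poset of finite partial functions from $I\times\omega$ to $\mathcal C$. Let $\Gamma$ be $\PP_{\omega_2}$-generic over $V$, and put $c=\bigcup\Gamma$ and $\Gamma_I=\Gamma\cap\PP_I$. We use three basic facts \cite[Chapters VII and VIII]{Kun}: cardinals are preserved; each real of $V[\Gamma]$ lies in $V[\Gamma_I]$ for some countable $I\in V$; and if $I,J,J'\in V$ are pairwise disjoint, then $\Gamma_J\times\Gamma_{J'}$ is $\PP_J\times\PP_{J'}$-generic over $V[\Gamma_I]$.

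Work in $V[\Gamma]$, and let $\nu$, $W_n$ and $Y$ be as in (R). Write $[s]$ for the cylinder determined by $s\in2^{<\omega}$. Fix a countable $I^*\in V$ such that $V[\Gamma_{I^*}]$ contains both $\nu|_{\mathcal C}$ and the set $\{(n,s,t):[s]\times[t]\subseteq W_n\}$. Fix a rational $\varepsilon>0$ smaller than the outer measure of $Y$. For $\alpha<\omega_2$ the open set
\[ O_\alpha=\bigcup\bigl\{c(\alpha,k):\ k\in\omega,\ \nu(c(\alpha,k))<\varepsilon2^{-k-1}\bigr\} \]
has measure at most $\varepsilon$. Choose $y_\alpha\in Y\setminus O_\alpha$, and a countable $I_\alpha\in V$ with $I^*\cup\{\alpha\}\subseteq I_\alpha$ and $y_\alpha\in V[\Gamma_{I_\alpha}]$. Pick $\beta<\omega_2$ outside $\bigcup_{\xi<\omega_1}I_\xi$, and then $\alpha<\omega_1$ outside $I_\beta$. We show that $(y_\alpha,y_\beta)\in W_n$ for all $n$.

Put $V'=V[\Gamma_{I_\alpha\cap I_\beta}]$, $J=I_\alpha\setminus I_\beta$ and $J'=I_\beta\setminus I_\alpha$, so that $\alpha\in J$ and $\beta\in J'$. From now on we force over $V'$. Take a $\PP_J$-name $\dot x$ for $y_\alpha$, and $p_0\in\Gamma_J$ forcing $\dot x\in2^\omega\setminus\dot O_\alpha$. For $p\leq p_0$ in $\PP_J$ let $C_l(p)$ be the union of the cylinders $[s]$, $s\in 2^l$, such that some extension of $p$ forces $s\subset\dot x$. These clopen sets decrease with $l$, and $p$ forces $\dot x\in C_l(p)$.

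The closed set $P(p)=\bigcap_lC_l(p)$, computed in $V[\Gamma]$, has positive measure. Otherwise, choose $k$ with $(\alpha,k)\notin\operatorname{dom}p$, and then $l$ with $\nu(C_l(p))<\varepsilon2^{-k-1}$. The extension of $p$ which takes the value $C_l(p)$ at $(\alpha,k)$ would force $\dot x\in\dot O_\alpha$, which is impossible. In the same way, a $\PP_{J'}$-name $\dot y$ for $y_\beta$ gives a condition $q_0\in\Gamma_{J'}$ and closed sets $Q(q)$ of positive measure, for $q\leq q_0$.

Fix $n$, and let $(p,q)\leq(p_0,q_0)$. The open set $W_n$ meets $P(p)\times Q(q)$. Hence there are $s,t$ and $(p',q')\leq(p,q)$ such that
\[ [s]\times[t]\subseteq W_n,\qquad p'\Vdash s\subset\dot x,\qquad q'\Vdash t\subset\dot y. \]
The set of all pairs $(p',q')$ admitting such $s,t$ belongs to $V'$, and we have just seen that it is dense below $(p_0,q_0)$. It therefore meets $\Gamma_J\times\Gamma_{J'}$, and so $(y_\alpha,y_\beta)\in W_n$.
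\end{proof}

We recall the Steinhaus--Weil theorem \cite[(20.17)]{HR}: if $A$ and $B$ are Borel sets of finite positive Haar measure in a locally compact group, then $AB$ has nonempty interior.

\begin{theorem}\label{thm:meager}
If \textup{(R)} holds, then every meager subgroup $S$ of a locally compact group $G$ is null.
\end{theorem}

\begin{proof}
Let $H$ be the subgroup generated by a compact neighborhood of $e$; it is open and $\sigma$-compact. We first show that $S\cap H$ is null. If it is not, then $S\cap X$ is non-null for some compact $X\subseteq H$.

Take dense open subsets $D_n$ of $H$ with $S\cap\bigcap_nD_n=\emptyset$. We may assume that they are $\sigma$-compact. Indeed, a maximal disjoint family of nonempty $\sigma$-compact open subsets of $D_n$ has dense union by Urysohn's lemma, and it is countable since $\mu$ is $\sigma$-finite on $H$.

Now $\{(x,y)\in X\times X:xy\in D_n\}$ is $\sigma$-compact, so it is covered by countably many open rectangles $B\times B'$ with $BB'\subseteq D_n$. Let $(B_i)_{i\in\omega}$ be a sequence of open sets which includes the sides of these rectangles, for all $n$. Define a Borel map $\varphi:X\to2^\omega$ by letting $\varphi(x)(i)=1$ iff $x\in B_i$. Put $\nu(E)=\mu(\varphi^{-1}(E))$ for Borel $E\subseteq 2^\omega$, and
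\[ W_n=\{(a,b):\ a(i)=b(j)=1\text{ for some }i,j\text{ with }B_iB_j\subseteq D_n\}. \]
The sets $W_n$ are open, and for $x,y\in X$ we have
\begin{equation}\label{eq:code}
(\varphi(x),\varphi(y))\in W_n\iff xy\in D_n.
\end{equation}
If $P$ and $Q$ are closed sets of positive $\nu$-measure, then $\varphi^{-1}(P)\varphi^{-1}(Q)\subseteq H$ has nonempty interior by the Steinhaus--Weil theorem, so it meets $D_n$. By \eqref{eq:code}, $P\times Q$ meets $W_n$. The set $Y=\varphi(S\cap X)$ is not $\nu$-null, as $S\cap X\subseteq\varphi^{-1}(Y)$. So (R) and \eqref{eq:code} give $x,y\in S$ with $xy\in\bigcap_nD_n$. Since $xy\in S$, this is a contradiction.

Thus $S\cap H$ lies in a null Borel set $N\subseteq H$. Let $T\subseteq S$ consist of one point from each left coset of $H$ that meets $S$. Then $S=T(S\cap H)\subseteq TN$. The set $TN$ is Borel, because the sets $E\subseteq H$ for which $TE$ is Borel form a $\sigma$-algebra on $H$ containing the open sets. A compact subset of $TN$ meets only finitely many cosets of $H$, so it is null. By inner regularity, $\mu(TN)=0$.
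\end{proof}

\begin{corollary}[Po\'or]
After adding $\omega_2$ Cohen reals, every meager subgroup of every locally compact group is null. In particular, this statement is consistent with $ZFC$.
\end{corollary}

\begin{remark}
Po\'or \cite{Poor} asks about Polish groups which are not locally compact, with ``null'' understood in the sense of Christensen \cite{Chr}. A set is \emph{Haar null} if it lies in a Borel set all of whose two-sided translates are null for one Borel probability measure. The method of Section \ref{sec:null} gives a Haar null non-meager subgroup in every non-discrete Polish group with a compatible two-sided invariant metric.

To see this, take an atomless Borel probability measure $\nu$ with compact support. The $\nu$-measure of balls tends to $0$ uniformly with the radius. Let $F_n\ni e$ be increasing finite sets with dense union, and put $A_n=F_nB(e,r_n)$. Every two-sided translate of $A_n^{\pm n}$ is covered by $(2|F_n|)^n$ balls of radius $nr_n$. If $r_n>0$ is small enough, all these translates have $\nu$-measure less than $2^{-n}$. Then $\limsup A_n^{\pm n}$ is Haar null, and as before it contains the subgroup generated by $\lim_\U A_n$. This subgroup is non-meager, since $\liminf A_n$ is dense and Lemma \ref{lem:ultra} also holds in complete metric spaces: instead of compactness of $\overline{W_{j+2}}$, require that its diameter be at most $2^{-j}$. We do not settle the question for arbitrary Polish groups.
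\end{remark}

\end{document}
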